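\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{untheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Min}{\operatorname{Min}}

\title{An algebraic characterization of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer Fox's question ``What is an alternating knot?'' in terms of the knot group. We show that a group is the group of an alternating link if and only if it has a presentation of Wirtinger type in which each generator is the conjugator exactly once and each relation follows from the others. No planarity or manifold hypothesis is needed. We also show that a non-trivial knot is prime and alternating if and only if its group acts freely on a CAT(0) square complex so that the meridian has translation length less than $2$.
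\end{abstract}

\section{Introduction}

Fox asked for a description of alternating knots that does not mention diagrams. Greene \cite{Greene} and Joshua Howie \cite{Howie} found such descriptions using spanning surfaces. We will need Howie's version.

\begin{untheorem}[\cite{Howie}]
Let $K$ be a non-trivial knot. Then $K$ is alternating exactly when its exterior contains connected spanning surfaces $B$ and $W$ with
\begin{equation}\label{howie}
\chi(B)+\chi(W)+\tfrac12\, i(\partial B,\partial W)=2 .
\end{equation}
\end{untheorem}

Ito \cite{Ito} adapted this approach to almost alternating knots. Kim \cite{Kim} adapted it to the toroidally alternating knots of Adams \cite{Adams}, starting from pairs for which the left side of (\ref{howie}) is $0$. In each of these results two surfaces are given as embedded subsets of $S^3$, and the projection surface is assembled from them.

In this paper we recover the projection sphere from group theory. The Wirtinger presentation of an alternating diagram has two familiar properties:
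\begin{enumerate}
\item Each generator is the conjugator in exactly one relation, because each arc passes over exactly one crossing.
\item Any one of the relations follows from the others.
\end{enumerate}
Theorem \ref{wirtinger} says that an abstract presentation of Wirtinger type with these two properties comes from an alternating diagram in the plane. This characterizes the groups of alternating links among all groups, and alternating knots among all knots (Corollary \ref{groups}).

Neither property suffices alone, as we show in Remark \ref{examples}. Presentations of Wirtinger type describe virtual knots in general \cite{SGKim}, so planarity has to come from somewhere. In Artin's description of link groups by braids \cite{Artin}, it is supplied by a prescribed identity in the free group. Property (2) prescribes no identity: a relation may follow from the others by a derivation of any length and shape.

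Our second characterization concerns actions of the knot group. The Dehn complex of a reduced prime alternating diagram is a non-positively curved square complex. This goes back to Weinbaum \cite{Weinbaum}, and it was put in this form by Wise \cite{Wise1}; see also \cite{ALR} and \cite[Chapter II.5]{BH}. The diagonals of its squares are meridians. Theorem \ref{squares} is a converse. If a knot group acts freely on any CAT(0) square complex, and the meridian has translation length less than $2$, then the knot is alternating. The closest earlier result is due to Sakai \cite{Sakai}, who determined which cubed complexes in a certain explicit family are homeomorphic to alternating link exteriors. In Theorem \ref{squares} the complex need not be locally finite, the action need not be cocompact, and the quotient need not embed in a $3$-manifold.

Two ingredients of the proof of Theorem \ref{wirtinger} are borrowed. The angle structure in Lemma \ref{coloring} is that of Huck and Rosebrock \cite{HuckRosebrock} for injective labeled oriented trees. It is based on Sieradski's coloring test \cite{Sieradski}, and Harlander and Rosebrock \cite{HR} use it to obtain local indicability. Dehn complexes of alternating diagrams on surfaces were studied by Harlander \cite{Harlander}. The new step is to turn property (2) into a statement about units in a group ring. This produces a closed projection surface in the universal cover of the presentation complex, which we then prove to be a sphere.

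\section{Main results}

A \emph{square complex} is a cell complex of dimension at most two whose edges have length one and whose $2$-cells are unit Euclidean squares. It is \emph{non-positively curved} if no vertex link contains a cycle with fewer than four edges. Its universal cover is then CAT(0), so the complex is aspherical \cite[Chapters II.4 and II.5]{BH}.

\begin{definition}
An \textbf{alternating Wirtinger presentation} is a finite presentation
\[
\cP=\big\langle\, A \;\big|\; R_x=x\,s(x)\,x^{-1}\,t(x)^{-1}\quad (x\in A)\,\big\rangle ,
\]
where $A\neq\emptyset$, and $s,t\colon A\to A$ are functions with $|s^{-1}(y)|+|t^{-1}(y)|=2$ for every $y\in A$. We call $\cP$ \textbf{redundant} if each relator lies in the normal closure of the other relators in the free group on $A$.
\end{definition}

A relation with conjugator $x^{-1}$ can be put in this form by exchanging $s(x)$ and $t(x)$. So the Wirtinger presentation of an oriented alternating link diagram without crossingless components is an alternating Wirtinger presentation.

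Let $P$ be the presentation complex of $\cP$. It has one vertex, and an edge $x$ and a square $Q_x$ for each $x\in A$. The two sides of $Q_x$ given by the letters $x$ and $x^{-1}$ of $R_x$ are its \emph{over sides}. The other two, labeled $s(x)$ and $t(x)$, are its \emph{under sides}. Each side is oriented by its label, and opposite sides point in the same direction. Each generator labels two over sides and two under sides.

\begin{definition}
Take the disjoint union of the squares $Q_x$. For each $y\in A$, choose a bijection between the over sides labeled $y$ and the under sides labeled $y$, and glue corresponding sides so that their orientations agree. The resulting closed surface $F$ is a \textbf{projection surface} of $\cP$.
\end{definition}

This is a version of Carter's construction \cite{Carter}. The surface $F$ has a natural map to $P$. Each edge of $F$ is an over side exactly once and an under side exactly once. In each square, join the midpoints of opposite sides, and let the segment between the over sides be the overpass. This gives an alternating link diagram on $F$, co-oriented by the edges of $F$. Its arcs correspond to the generators, and the word read around the crossing in $Q_x$ is $R_x$. Therefore, \emph{if every component of $F$ is a sphere, then $\cP$ is the Wirtinger presentation of an alternating link diagram in the plane}, namely the split union of the diagrams on these spheres.

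\begin{definition}
Let $\Gamma$ be the directed graph with vertex set $A$ and two arrows $x\to s(x)$ and $x\to t(x)$ for each $x\in A$. We call $\cP$ \textbf{prime} if $|A|\geq2$ and at least two arrows leave every non-empty proper subset of $A$.
\end{definition}

Every vertex of $\Gamma$ has two incoming and two outgoing arrows. Hence the same number of arrows enter and leave any subset of $A$. For $r\in A$, let $P_r$ be the complex obtained from $P$ by deleting the interior of $Q_r$.

\begin{lemma}\label{coloring}
Let $\cP$ be a prime alternating Wirtinger presentation and let $r\in A$. Then:
\begin{enumerate}
\item $P_r$ is aspherical.
\item $\pi_1(P_r)$ is locally indicable; that is, each non-trivial finitely generated subgroup maps onto $\Z$.
\item No generator $y\in A-\{r\}$ is equal to $r$ in $\pi_1(P_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe the link of the vertex of $P$. In $Q_x$, the side $s(x)$ joins the terminal points of the two over sides, and the side $t(x)$ joins their initial points. Identify the terminal end of the edge $x$ with the arrow $x\to s(x)$, and its initial end with the arrow $x\to t(x)$. Then the vertices of the link are the arrows of $\Gamma$. The four corners of $Q_x$ join each arrow $x\to y$ to each of the two arrows leaving $y$.

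Edmonds' theorem \cite{Edmonds} states that if at least $k$ arrows leave every non-empty set of vertices not containing $r$, then there are $k$ spanning trees directed towards $r$ with no arrow in common. Take two such trees in $\Gamma$, and color their arrows red and blue. Each vertex other than $r$ then has one outgoing arrow of each color. Color the two arrows leaving $r$ red and blue, \emph{in either order}. Now the two ends of every edge of $P$ have different colors.

Call a corner \emph{sharp} if it joins two ends of the same color. Each square has exactly two sharp corners. In the link of $P_r$, each red arrow not leaving $r$ is joined by a sharp corner to the red arrow that follows it, and these are all the red sharp corners. Following red arrows always leads to $r$. Thus the red ends and the sharp corners between them form a tree, and the same holds for blue.

Let $Z$ be a finite square complex with a combinatorial map to $P_r$, and pull back the coloring. For a vertex $v$ of $Z$, let $S_v$ consist of all the vertices and all the sharp corners of its link. Each edge has two ends and each square has two sharp corners, so
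\begin{equation}\label{GB}
\chi(Z)=\sum_v\kappa(v),\qquad\text{where }\ \kappa(v)=1-\tfrac12\chi(S_v).
\end{equation}

Suppose that $v$ is an interior vertex of a reduced disc diagram or a reduced spherical diagram. Its link maps to a closed path without backtracking in the link of $P_r$. This path cannot stay in a tree, so it changes color at least twice. Hence $\kappa(v)\leq0$. By (\ref{GB}) there is no reduced spherical diagram over $P_r$, which implies that $P_r$ is aspherical \cite{Sieradski,Gersten}. This proves (1).

For (2), we use a theorem of Wise \cite{Wise2}: a $2$-complex has locally indicable fundamental group if every finite connected complex $Z$ immersed in it has $\chi(Z)\leq0$ or $\pi_1(Z)=1$. Let $Z$ be immersed in $P_r$. After collapsing, we may assume that $Z$ has no free face and no vertex of valence one, and that it is not a point. Each $S_v$ is a non-empty forest. If $S_v$ were connected, all its vertices would have the same color, so the whole link of $v$ would be the tree $S_v$. Then $Z$ would have a free face or a vertex of valence one. Hence $\kappa(v)\leq0$ for all $v$, and $\chi(Z)\leq0$.

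For (3), suppose that $r=y$ in $\pi_1(P_r)$, and take a reduced van Kampen diagram $Z$ for $ry^{-1}$. No generator is trivial, since there is a homomorphism to $\Z$ sending every generator to $1$. So $Z$ is a disc with two boundary edges and two boundary vertices. Choose the colors of the two ends of $r$ so that the initial ends of $r$ and $y$ have different colors. Then their terminal ends also have different colors. The link of each boundary vertex is therefore an arc which changes color at least once. So $\kappa\leq0$ at the boundary vertices as well as at the interior vertices. This contradicts $\chi(Z)=1$.
\end{proof}

\begin{theorem}\label{wirtinger}
An alternating Wirtinger presentation is the Wirtinger presentation of an alternating link diagram in the plane if and only if it is redundant.
\end{theorem}

\begin{remark}\label{examples}
The alternating Wirtinger presentation
\[
\langle\, x,y,z \mid zxz^{-1}=y,\ \ xyx^{-1}=z,\ \ yxy^{-1}=z\,\rangle
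\]
is not redundant. Its first two relations define the trefoil group, and the third makes $y^2$ central. The group is $\Z/3\rtimes\Z$, which is not a link group. On the other hand, in
\[
\langle\, x,z,u,v \mid xzx^{-1}=u,\ \ xzx^{-1}=v,\ \ zxz^{-1}=u,\ \ zxz^{-1}=v\,\rangle
\]
each relation follows from the other three, and each generator labels two under sides, but the conjugators repeat. The abelianization is $\Z$ and the Alexander polynomial is $2t-1$, so this is not a link group either.
\end{remark}

\begin{proof}[Proof of Theorem \ref{wirtinger}]
The ``only if'' part is the classical fact that any one Wirtinger relation of a planar diagram follows from the others. For the ``if'' part, let $\cP$ be redundant and put $n=|A|$. We show by induction on $n$ that $\cP$ has a projection surface whose components are spheres. If $n=1$, the relator is $xxx^{-1}x^{-1}$. Gluing the second side to the third and the fourth to the first gives a sphere. Now let $n\geq2$.

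\medskip
\noindent\textbf{Case 1:} $\cP$ is not prime.
\medskip

Write $A=U\sqcup U'$, with both parts non-empty and at most one arrow leaving $U$.

If no arrow leaves $U$, then none enters $U$, and $\cP$ is the disjoint union of two alternating Wirtinger presentations. Each is redundant, as we see by killing the generators of the other. The claim follows by induction.

Otherwise exactly one arrow leaves $U$, ending at some $a\in U'$, and exactly one arrow leaves $U'$, ending at some $b\in U$. Let $\cP_U$ have generators $U$ and relators $R_x$ for $x\in U$, with the single occurrence of $a$ replaced by $b$. Define $\cP_{U'}$ in the same way, replacing $b$ by $a$. Both are alternating Wirtinger presentations.

Consider the homomorphism of free groups which fixes $U$ and sends every element of $U'$ to $b$. It sends the $R_x$ with $x\in U$ to the relators of $\cP_U$, and the other $R_x$ to $1$. Hence $\cP_U$ is redundant, and by symmetry so is $\cP_{U'}$.

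By induction, these presentations have projection surfaces $F_U$ and $F_{U'}$ which are unions of spheres. In each of them, consider the edge containing the relabeled under side. This edge has distinct endpoints, because a loop on a sphere cannot represent a generator. Slit both surfaces open along these edges. One component of each becomes a disc, bounded by an over side and an under side. Restore the original labels, and glue the under side of each disc to the over side of the other. The two discs form a sphere, and we obtain the required projection surface of $\cP$.

\medskip
\noindent\textbf{Case 2:} $\cP$ is prime.
\medskip

Let $G=\pi_1(P)$ and let $\widetilde P$ be the universal cover of $P$. Since $\cP$ is redundant, $\pi_1(P_r)\to G$ is an isomorphism for every $r\in A$. By Lemma \ref{coloring}, $G$ is locally indicable, and the generators are pairwise distinct in $G$.

\begin{lemma}\label{lift}
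There is a projection surface $F$ of $\cP$ whose map to $P$ lifts to $\widetilde P$.
\end{lemma}

\begin{proof}
The cellular chain group $C_2(\widetilde P)$ is a free left $\Z G$-module, with basis given by lifts $\widetilde Q_x$ of the squares. Write $z_x\in\Z G$ for the coefficient of $\widetilde Q_x$ in a chain $z$.

The preimage of $P_r$ in $\widetilde P$ is the universal cover of $P_r$, so it is contractible by Lemma \ref{coloring}. This has two consequences. First, $\partial\widetilde Q_r$ bounds a chain in this preimage, so there is a $2$-cycle $z^r$ in $\widetilde P$ with $z^r_r=1$. Second, a $2$-cycle $z$ with $z_r=0$ is zero. Therefore every $2$-cycle $z$ satisfies $z=z_r\,z^r$.

Apply this to $z=z^x$ and compare the coefficients of $\widetilde Q_x$. We get $z^x_r\,z^r_x=1$, and by symmetry $z^r_x\,z^x_r=1$. So every coefficient of $z^r$ is a unit of $\Z G$. By a theorem of Higman \cite{Higman}, the only units in the integral group ring of a locally indicable group are the elements $\pm g$ with $g$ in the group. Hence there is a $2$-cycle
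\[
\sum_{x\in A}\pm\, g_x\widetilde Q_x ,\qquad g_x\in G,
\]
which uses exactly one lift of each square.

Fix $y\in A$. The lifted squares in this cycle have four sides labeled $y$. The two over sides are different edges of $\widetilde P$, since their initial points are joined by an edge and no generator is trivial. Each contributes $\pm1$ to the boundary, so each must coincide with one of the two under sides labeled $y$. This gives a bijection between the over sides and the under sides labeled $y$. These bijections define a projection surface $F$, and the squares $g_x\widetilde Q_x$ define the lift.
\end{proof}

The surface $F$ is connected because $\Gamma$ is connected. Let $V$ be its set of vertices. It has $2n$ edges and $n$ squares, so $\chi(F)=|V|-n$. By Lemma \ref{lift}, the label of every closed edge path in $F$ is trivial in $G$.

We claim that the $1$-skeleton $F^{(1)}$ has no cycle of length less than four. It has no cycle of odd length, by the homomorphism $G\to\Z$ sending every generator to $1$. Suppose that two different edges have the same endpoints. By the same homomorphism they point in the same direction. Their labels are then equal in $G$, and so they are the same letter $y$. Thus the two edges are the two over sides of $Q_y$, and they have the same initial point. But then the side $t(y)$ of $Q_y$ is a cycle of length one. This proves the claim.

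Next we form the Dehn presentation of the diagram on $F$. Its generating set is $V$. For each square of $F$, with over sides running from $a$ to $b$ and from $d$ to $c$, it has the relator
\[
a^{-1}b\,c^{-1}d .
\]
Let $D$ be its presentation complex. The corners $a^{-1}b$ and $c^{-1}d$ join initial ends of generators, and they correspond to the over sides of the square. The corners $bc^{-1}$ and $da^{-1}$ join terminal ends, and they correspond to the under sides. Every edge of $F$ is an over side once and an under side once. Hence the vertex link of $D$ consists of two disjoint copies of $F^{(1)}$. By the claim, $D$ is non-positively curved, and so it is aspherical.

Finally, we show that $\pi_1(D)\cong G*\langle\tau\rangle$, where $\tau$ has infinite order. Fix $v_0\in V$. For $v\in V$, let $h_v\in G$ be the label of an edge path in $F$ from $v_0$ to $v$; this does not depend on the path. If an edge labeled $x$ runs from $a$ to $b$, then $h_a^{-1}h_b=x$. So $v\mapsto\tau h_v$ defines a homomorphism $\pi_1(D)\to G*\langle\tau\rangle$.

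In the other direction, send $\tau$ to $v_0$, and send $x$ to $a^{-1}b$, where an edge labeled $x$ runs from $a$ to $b$. The two edges labeled $x$ give the same element, by the Dehn relator of $Q_x$. The image of each $R_x$ telescopes to $1$, and the image of $h_v$ telescopes to $v_0^{-1}v$. So this defines the inverse homomorphism.

Thus $D$ and $P_r\vee S^1$ are finite aspherical complexes with isomorphic fundamental groups, and they have the same Euler characteristic. Since $\chi(P_r)=0$, we obtain
\[
-1=\chi(D)=1-|V|+n=1-\chi(F).
\]
Hence $F$ is a sphere, and Theorem \ref{wirtinger} is proved.
\end{proof}

\begin{corollary}\label{groups}
A group is the group of an alternating link in $S^3$ if and only if it has a redundant alternating Wirtinger presentation. A knot in $S^3$ is alternating if and only if its group has such a presentation.
\end{corollary}

\begin{proof}
A crossingless component of a diagram can be given a single kink, so the first statement follows from Theorem \ref{wirtinger}. For the second, suppose that the group of a knot $K$ has such a presentation. Then it is isomorphic to the group of an alternating link $J$, and $J$ is a knot because the abelianization is $\Z$. Knots with isomorphic groups have the same prime factors, up to mirror image and reversal of each factor \cite{FW,Whitten,GL}. The prime factors of an alternating knot are alternating \cite{Menasco}. So $K$ is a connected sum of alternating knots, and hence is alternating.
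\end{proof}

\begin{remark}
The proof of Lemma \ref{lift} uses the redundancy of every relator. We do not know whether the redundancy of a single relator is enough when $\cP$ is prime.
\end{remark}

We now turn to actions on square complexes. Below, $K$ is a non-trivial knot, $E(K)$ is its exterior, $G=\pi_1(E(K))$, $\Pi\cong\Z^2$ is a peripheral subgroup, and $\mu\in\Pi$ is a meridian. Since $E(K)$ is aspherical, $H_1(G)=\Z$ and $H_2(G)$ vanishes with any constant coefficients. Actions are by cellular isometries, and an action is \emph{free} if no non-trivial element fixes a point. The \emph{translation length} of $g$ is $\inf_p d(p,gp)$.

\begin{lemma}\label{boundary}
Let $H$ be a proper subgroup of $G$ containing $\Pi$. Then some homomorphism $H_2(H;\Z)\to\Z$ sends the image of the fundamental class of $\Pi$ to $1$.
\end{lemma}

\begin{proof}
The cover of $E(K)$ corresponding to $H$ is aspherical. It has a boundary component $T$ which maps homeomorphically to $\partial E(K)$. Since the degree of the cover is greater than one, the cover is non-compact or has another boundary component. So there is a proper ray starting on $T$, or an arc from $T$ to another boundary component. Take the intersection number with it.
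\end{proof}

\begin{theorem}\label{squares}
For a non-trivial knot $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is prime and alternating.
\item $G$ acts freely on a product of two trees, and $\mu$ moves some vertex a distance one in each factor.
\item $G$ acts freely on a CAT(0) square complex, and $\mu$ has translation length less than $2$.
\end{enumerate}
In every action as in (3), the translation length of $\mu$ is exactly $\sqrt2$.
\end{theorem}

\begin{proof}
Assume (1). A reduced alternating diagram of $K$ is prime \cite{Menasco}. Its Dehn complex has a vertex on each side of the projection sphere, an edge through each region, and a square for each crossing. This complex has fundamental group $G$ and is non-positively curved \cite{Weinbaum,Wise1}. Color its edges like the regions of the diagram. The sides of each square are alternately black and white, and two consecutive sides form a meridian.

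In the universal cover, the hyperplanes dual to the black edges are disjoint, so they have a dual tree. The same holds for white. The edge-path distance between two vertices is the number of hyperplanes separating them, which is the sum of their distances in the two trees. An element fixing a point of the product of the trees therefore has a bounded orbit in the universal cover. It then fixes a point there, and so it is trivial. This proves (2).

A product of two trees is a CAT(0) square complex, so (2) implies (3).

Now assume (3). Let $X$ be the square complex and let $Y=X/G$. Then $Y$ is a non-positively curved square complex homotopy equivalent to $E(K)$. As $Y$ is $2$-dimensional, \emph{it has no non-zero cellular $2$-cycle with any constant coefficients}.

Cellular isometries of $X$ are semisimple \cite{Bridson}, and a free cellular action is proper in the sense of \cite{BH}. By the Flat Torus Theorem \cite[Theorem II.7.1]{BH}, $\Pi$ preserves an isometrically embedded Euclidean plane $E\subset X$ and acts on it as a lattice of translations. By invariance of domain, $E$ contains every open square that it meets. No open subset of $E$ lies in the $1$-skeleton, so $E$ is a union of squares. Thus $E$ is a subcomplex, isomorphic to the standard square tiling. The meridian translates $E$ by a non-zero integer vector of length less than $2$. We choose coordinates so that this vector is $(1,0)$ or $(1,1)$.

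Let $T=E/\Pi$. The image of the fundamental cycle of $T$ in $Y$ is zero. So we can match the squares of $T$ in pairs, so that the two squares in a pair map to the same square of $Y$ with opposite orientations. For each pair, choose lifts $Q,Q'\subset E$ and the element $g\in G$ with $gQ=Q'$. We call $g$ a \emph{pairing element}.

\medskip
\noindent\textbf{Case 1:} $\mu$ translates $E$ by $(1,0)$.
\medskip

We show that this case does not occur. For a pairing element $g$, each of $\mu$ and $g\mu g^{-1}$ carries a side of $Q'$ to the opposite side by a translation. If they do so for different pairs of sides, then the image of $Q'$ in $Y$ is a non-zero $2$-cycle, which is impossible. So they use the same pair of sides, and $g\mu g^{-1}=\mu^{\pm1}$ because the action is free.

Let $H$ be generated by $\Pi$ and the pairing elements. The fundamental cycle of $T$ maps to zero in $X/H$, so $H=G$ by Lemma \ref{boundary}. Hence $\langle\mu\rangle$ is normal in $G$. Since $\mu$ normally generates $G$, the group is cyclic. This contradicts the assumption that $K$ is non-trivial.

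\medskip
\noindent\textbf{Case 2:} $\mu$ translates $E$ by $(1,1)$.

\begin{lemma}\label{normalizer}
If $g\in G$ and $g\mu g^{-1}=\mu^{\pm1}$, then $g\in\Pi$.
\end{lemma}

\begin{proof}
The set $\Min(\mu)$ of points of minimal displacement is the disjoint union of the axes of $\mu$. Any two axes bound a flat strip made of axes \cite[Theorem II.6.8]{BH}. If $\Min(\mu)\neq E$, then some such strip of positive width meets $E$ in exactly one boundary line. This line has slope one, so it passes through the interior of a square of $E$. That open square is an open subset of $X$, so it contains points of the strip off the boundary line. This is a contradiction. Hence $\Min(\mu)=E$, and $g$ lies in the stabilizer $H$ of $E$.

The quotient $E/H$ is a torus or a Klein bottle, finitely covered by $T$. Since $H_1(G)=\Z$, we have $H\neq G$. By Lemma \ref{boundary}, $E/H$ is a torus and the covering has degree one. So $H=\Pi$.
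\end{proof}

In the group of a composite knot, the longitude of a summand commutes with $\mu$ and does not lie in $\Pi$. So Lemma \ref{normalizer} shows that $K$ is prime. It remains to prove that $K$ is alternating.

In each square of $T$, mark the diagonal along which $\mu$ translates. Suppose that an element $g$ carries a square of $E$ to a square of $E$ and preserves the marked diagonal. Then $g\mu g^{-1}=\mu^{\pm1}$ by freeness, so $g\in\Pi$ and the two squares have the same image in $T$. It follows that at most two squares of $T$ map to any square of $Y$, and that their marked diagonals have different images. The identification between two matched squares thus reverses orientation and exchanges the two diagonal directions. Up to translation, it is the reflection in a horizontal or vertical midline. In particular, it takes horizontal edges to horizontal edges.

Let $2c$ be the number of squares of $T$. Let $D$ be the square complex obtained from $T$ by identifying matched squares. It has $c$ squares, and the induced map $D\to Y$ is injective on open squares. Hence $D$ has no non-zero $2$-cycle with any constant coefficients. The map is also injective on corners, so $D$ is non-positively curved. Since $T$ is null-homologous in $D$, Lemma \ref{boundary} shows that $\pi_1(D)\to G$ is onto. Therefore $\chi(D)=1-b_1(D)\leq0$.

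Let $M$ be the mapping cylinder of $T\to D$. It is obtained from the $2c$ cubes of $T\times[0,1]$ by orientation-reversing identifications of their bottom faces. So $M$ is an oriented $3$-manifold with boundary $T$, except possibly at the vertices of $D$, whose links are closed connected orientable surfaces. The Euler characteristic of such a space is the sum of the genera of these links. Since $\chi(M)=\chi(D)\leq0$, all the links are spheres. Thus $M$ is a manifold and $\chi(D)=0$. It follows that $H_1(D)$ has dimension one over every field. So $H_1(D;\Z)=\Z$, and $H_1(D;\Z)\to H_1(Y;\Z)$ is an isomorphism.

\begin{lemma}\label{exterior}
There is a homeomorphism $M\to E(K)$ which takes the marked diagonals of $T=\partial M$ to meridians.
\end{lemma}

\begin{proof}
The manifold $M$ is aspherical, so it is irreducible by the Poincar\'e conjecture. It is compact and orientable with $b_1(M)>0$, so $\pi_1(D)=\pi_1(M)$ is locally indicable \cite{JHowie2}.

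We use the following theorem of James Howie \cite{JHowie1}. If $(Z,D)$ is a pair of connected $2$-complexes with $H_2(Z,D;\Z)=0$, and $\pi_1(D)$ is locally indicable, then $\pi_1(D)\to\pi_1(Z)$ is injective. The condition on $H_2$ passes to subcomplexes containing $D$, so $Z$ may be infinite.

Because $D\to Y$ is injective on open squares, each $3$-cell of its mapping cylinder has a free face in $Y$. Collapsing these cells gives a $2$-complex $Z\supset D$ homotopy equivalent to $Y$. We have $H_2(Z)=0$, and $H_1(D)\to H_1(Z)$ is an isomorphism. So $H_2(Z,D)=0$. Hence the surjection $\pi_1(M)\to G$ is an isomorphism.

This isomorphism takes $\pi_1(T)$ isomorphically to $\Pi$, and the marked diagonals to $\mu$. It is therefore induced by a map $M\to E(K)$ which restricts to a homeomorphism of boundaries taking marked diagonals to meridians. By Waldhausen's theorem \cite[Theorem 6.1]{Waldhausen}, a homotopy equivalence of Haken manifolds which is a homeomorphism on the boundary is homotopic, relative to the boundary, to a homeomorphism.
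\end{proof}

Next we count the vertices of $D$. The vertices of $T$ are indexed by $j=y-x$ modulo $2c$. For each $j$, there is a square of $T$ whose marked diagonal has both ends at $j$ and whose other corners are at $j-1$ and $j+1$. In $D$, these two corners are identified with the ends of the marked diagonal of the matched square, and hence with each other. So $D$ has at most two vertices.

The mod $2$ cochains which count horizontal edges and vertical edges are cocycles on $D$. If $D$ had a single vertex, they would be independent in $H^1(D;\Z/2)$, which has dimension one. So $D$ has exactly two vertices. Since $\chi(D)=0$, it has $c+2$ edges.

The horizontal lines $y\in\Z+\frac12$ of $E$ are permuted transitively by $\langle\mu\rangle$. They project to a single simple closed curve $\beta\subset T$ which meets each marked diagonal once. In the same way, the vertical lines $x\in\Z+\frac12$ project to a curve $\omega$. The curves $\beta$ and $\omega$ cross once in each square, always with the same sign, so $i(\beta,\omega)=2c$.

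The identifications of matched squares preserve both families of midlines. So the images of $\beta\times[0,1]$ and $\omega\times[0,1]$ in $M$ are connected, properly embedded surfaces $B$ and $W$. By Lemma \ref{exterior}, they are spanning surfaces in $E(K)$. The surface $B$ deformation retracts to a graph with a vertex for each vertical edge of $D$ and an edge for each square of $D$. The same holds for $W$ with the horizontal edges. Therefore
\[
\chi(B)+\chi(W)+\tfrac12\, i(\partial B,\partial W)=(c+2)-2c+c=2 .
\]
This is equation (\ref{howie}), so $K$ is alternating. Only Case 2 occurs, so the translation length of $\mu$ is $\sqrt2$. This proves Theorem \ref{squares}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
Adams, Colin C.
\textit{``Toroidally alternating knots and links.''}
Topology 33 (1994): 353--369.

\bibitem{ALR}
Aitchison, I. R., Lumsden, E., and Rubinstein, J. H.
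\textit{``Cusp structures of alternating links.''}
Invent. Math. 109 (1992): 473--494.

\bibitem{Artin}
Artin, Emil.
\textit{``Theorie der Z\"opfe.''}
Abh. Math. Sem. Univ. Hamburg 4 (1925): 47--72.

\bibitem{Bridson}
Bridson, Martin R.
\textit{``On the semisimplicity of polyhedral isometries.''}
Proc. Amer. Math. Soc. 127 (1999): 2143--2146.

\bibitem{BH}
Bridson, Martin R., and Haefliger, Andr\'e.
\textit{Metric Spaces of Non-Positive Curvature.}
Springer, 1999.

\bibitem{Carter}
Carter, J. Scott.
\textit{``Classifying immersed curves.''}
Proc. Amer. Math. Soc. 111 (1991): 281--287.

\bibitem{Edmonds}
Edmonds, Jack.
\textit{``Edge-disjoint branchings.''}
In Combinatorial Algorithms, Algorithmics Press (1973): 91--96.

\bibitem{FW}
Feustel, C. D., and Whitten, Wilbur.
\textit{``Groups and complements of knots.''}
Canad. J. Math. 30 (1978): 1284--1295.

\bibitem{Gersten}
Gersten, S. M.
\textit{``Reducible diagrams and equations over groups.''}
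In Essays in Group Theory, Springer (1987): 15--73.

\bibitem{GL}
Gordon, C. McA., and Luecke, John.
\textit{``Knots are determined by their complements.''}
J. Amer. Math. Soc. 2 (1989): 371--415.

\bibitem{Greene}
Greene, Joshua Evan.
\textit{``Alternating links and definite surfaces.''}
Duke Math. J. 166 (2017): 2133--2151.

\bibitem{Harlander}
Harlander, Jens.
\textit{``Hyperbolic alternating virtual link groups.''}
Groups Geom. Dyn. 6 (2012): 83--96.

\bibitem{HR}
Harlander, Jens, and Rosebrock, Stephan.
\textit{``Local indicability in the presence of diagrammatic reducibility.''}
arXiv:2511.15212 (2025).

\bibitem{Higman}
Higman, Graham.
\textit{``The units of group-rings.''}
Proc. London Math. Soc. (2) 46 (1940): 231--248.

\bibitem{JHowie1}
Howie, James.
\textit{``On pairs of $2$-complexes and systems of equations over groups.''}
J. Reine Angew. Math. 324 (1981): 165--174.

\bibitem{JHowie2}
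Howie, James.
\textit{``On locally indicable groups.''}
Math. Z. 180 (1982): 445--461.

\bibitem{Howie}
Howie, Joshua.
\textit{``A characterisation of alternating knot exteriors.''}
Geom. Topol. 21 (2017): 2353--2371.

\bibitem{HuckRosebrock}
Huck, G\"unther, and Rosebrock, Stephan.
\textit{``Aspherical labelled oriented trees and knots.''}
Proc. Edinburgh Math. Soc. 44 (2001): 285--294.

\bibitem{Ito}
Ito, Tetsuya.
\textit{``A characterization of almost alternating knots.''}
arXiv:1606.00558 (2016).

\bibitem{SGKim}
Kim, Se-Goo.
\textit{``Virtual knot groups.''}
arXiv:math/9907172 (1999).

\bibitem{Kim}
Kim, Seungwon.
\textit{``A topological characterization of toroidally alternating knots.''}
arXiv:1608.00521 (2016).

\bibitem{Menasco}
Menasco, William.
\textit{``Closed incompressible surfaces in alternating knot and link complements.''}
Topology 23 (1984): 37--44.

\bibitem{Sakai}
Sakai, Shunsuke.
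\textit{``A characterization of alternating link exteriors in terms of cubed complexes.''}
arXiv:1804.03473 (2018).

\bibitem{Sieradski}
Sieradski, Allan J.
\textit{``A coloring test for asphericity.''}
Quart. J. Math. Oxford (2) 34 (1983): 97--106.

\bibitem{Waldhausen}
Waldhausen, Friedhelm.
\textit{``On irreducible $3$-manifolds which are sufficiently large.''}
Ann. of Math. (2) 87 (1968): 56--88.

\bibitem{Weinbaum}
Weinbaum, C. M.
\textit{``The word and conjugacy problems for the knot group of any tame, prime, alternating knot.''}
Proc. Amer. Math. Soc. 30 (1971): 22--26.

\bibitem{Whitten}
Whitten, Wilbur.
\textit{``Knot complements and groups.''}
Topology 26 (1987): 41--44.

\bibitem{Wise1}
Wise, Daniel T.
\textit{``Subgroup separability of the figure 8 knot group.''}
Topology 45 (2006): 421--463.

\bibitem{Wise2}
Wise, Daniel T.
\textit{``Coherence, local indicability and nonpositive immersions.''}
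J. Inst. Math. Jussieu 21 (2022): 659--674.

\end{thebibliography}
\end{document}
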